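\documentclass[11pt]{amsart}
\usepackage{a4wide,amssymb}

\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\w}{\omega}
\newcommand{\IR}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\so}{\mathsf{so}}
\newcommand{\uc}{\mathsf{uc}}
\newcommand{\as}{\mathsf \Delta^\circ_\w}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Coarse spaces with prescribed coronas]{A short construction of cellular coarse spaces with prescribed Higson or binary coronas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract} We give short proofs of the theorems of Banakh and Protasov that realize compact spaces as Higson compactifications and coronas of finitary coarse spaces. The main step is an elementary fact: every finitary coarse structure on a countable set contains a cellular one with the same slowly oscillating functions. It replaces a recursion of length $\mathfrak c$ and needs no set-theoretic hypothesis. In particular, in ZFC every nonempty perfectly normal compact space is the Higson corona of a countable cellular finitary coarse space. The corresponding CH-result for compact spaces of weight $\le\w_1$ follows by a short inverse limit argument.
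\end{abstract}
\maketitle

\section{Introduction}

We return to a realization problem studied by Banakh and Protasov \cite{BP}.

\begin{problem}\label{prob0} Given a compact Hausdorff space, find a finitary coarse space, if possible a cellular one, that has it as the Higson compactification or as the Higson corona.
\end{problem}

Their solution attaches a finitary coarse structure $\E_{X,K}$ to each compactification $K$ of a discrete space $X$. We shall reprove its main statements, in which $M$ is any proper metric space:
\begin{itemize}
\item[(A)] a metrizable $M$-normal finitary coarse structure $\E$ on $X$ equals $\E_{X,K}$, where $K$ is the $M$-compactification of $(X,\E)$ \cite[5.1]{BP};
\item[(B)] $K$ is $M$-equivalent to the $M$-compactification of $(X,\E_{X,K})$ exactly when $K$ is $M$-soft, and Fr\'echet-Urysohn compactifications are $M$-soft \cite[6.3, \S7]{BP};
\item[(C)] a separable $M$-soft compactification is $M$-equivalent to the $M$-compactification of a {\em cellular} finitary coarse space \cite[6.5]{BP};
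\item[(D)] a nonempty (zero-dimensional) compact space is the Higson (resp. binary) corona of a countable cellular finitary coarse space if it is perfectly normal, or is a remainder of $\w$ of character $<\mathfrak p$, or has weight $\le\w_1$ and CH holds \cite[\S9]{BP}.
\end{itemize}
In \cite{BP} the cellularity in (C) and (D) is obtained under an equality $\as=\mathfrak c$, which follows from CH. We do not need this equality. Thus we also answer two questions recorded in \cite[\S2, \S3]{BP2}: in ZFC there is an inseparated cellular finitary coarse structure on $\w$, and every nonempty metrizable compact space is the Higson corona of a cellular finitary coarse structure on $\w$.

Let us compare the proofs with the earlier ones. Metrizable compacta were first realized as Higson coronas by Mine and Yamashita \cite{MY}. For (A) and (B) we only streamline the arguments of \cite{BP}, replacing their neighborhood estimates by one lemma. The real changes concern (C) and (D).

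The proof of (C) in \cite{BP} lists all bounded functions that do not extend to $K$ and defeats them one at a time, in a recursion of length $\mathfrak c$. A stage may add an involution built on a thin set. The equality $\as=\mathfrak c$ supplies the thin set, and a lemma from \cite{Ban} shows that cellularity survives. We keep the idea of thin matchings but choose them all at once, independently of $K$ and $M$, by comparing them with an unbounded chain of increasing functions. Such chains are a standard tool, see \cite{vD}. The closest ZFC result known to us is that of Protasov, quoted in \cite[\S2]{BP2}: a {\em metrizable} locally finite coarse structure on $\w$ contains a cellular finitary one with the same asymptotically separated sets.

The CH-case of (D) depends in \cite{BP} on a theorem of Dow and Hart \cite{DH}. They build a compactification coordinate by coordinate in $[0,1]^{\w_1}$, together with an almost disjoint family of convergent sequences and a decreasing family of reserve sets. We get the required convergent sequences by doubling points $\w_1$ times and applying the classical theorems of Parovichenko.

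Here is the plan. Sections~\ref{s:def} and \ref{s:P} contain the definitions and two basic lemmas. Statements (A), (B), (C) and (D) are proved in Sections~\ref{s:M}, \ref{s:soft}, \ref{s:cell} and \ref{s:cor}, respectively. Apart from basic general topology, we quote only the theorems of Parovichenko and Przymusi\'nski stated in Section~\ref{s:cor}, and they are needed only for (D).

\section{Coarse spaces and slowly oscillating functions}\label{s:def}

We follow the terminology of \cite{BP}. All compact spaces are Hausdorff. By $(M,d_M)$ we denote a {\em proper} metric space: it has at least two points and its closed bounded subsets are compact. The main examples are $\IR$ and $\mathsf 2=\{0,1\}$.

An {\em entourage} on a set $X$ is a subset of $X\times X$ that includes the diagonal $\Delta_X$. A {\em coarse structure} is a family $\E$ of entourages that covers $X\times X$ and is closed under inverses, compositions and passing to smaller entourages. Subsets of members of $\E$ are called {\em controlled}. Put $E[x]=\{y:(x,y)\in E\}$ and $E[A]=\bigcup_{a\in A}E[a]$. Subsets of the balls $E[x]$, $E\in\E$, are {\em bounded}. Sets $A,B\subseteq X$ are {\em asymptotically separated} if $E[A]\cap E[B]$ is bounded for all $E\in\E$. The structure $\E$ is
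\begin{itemize}
\item {\em finitary} if $\sup_{x\in X}|E[x]|$ is finite for each $E\in\E$;
\item {\em cellular} if each $E\in\E$ lies in a controlled equivalence relation;
\item {\em metrizable} if the controlled sets are those on which a fixed metric is bounded.
\end{itemize}

A function $\varphi:X\to M$ is {\em slowly oscillating} if $\{x:\diam\,\varphi(E[x])\ge\e\}$ is bounded for all $E\in\E$ and $\e>0$. The bounded slowly oscillating functions form the set $\so(X,\E;M)$. Put
$$J_\e(\varphi):=\{(x,y)\in X\times X:d_M(\varphi(x),\varphi(y))\ge\e\}.$$
We identify permutations of $X$ with their graphs, and say that a permutation $g$ {\em almost preserves} $\varphi$ if $g\cap J_\e(\varphi)$ is finite for every $\e>0$. The second part of the next lemma is due to Protasov \cite{P08}.

\begin{lemma}\label{l:fin} Let $(X,\E)$ be a finitary coarse space.
\begin{enumerate}
\item A function $\varphi:X\to M$ is slowly oscillating if and only if no set $J_\e(\varphi)$, $\e>0$, has an infinite controlled subset.
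\item Each $E\in\E$ is covered by finitely many controlled permutations.
\end{enumerate}
\end{lemma}

\begin{proof} 1. This restates the definition, because the bounded sets are the finite ones.
\smallskip

2. The graph $(E\cup E^{-1})\setminus\Delta_X$ has all degrees at most some $k$. Coloring its edges greedily splits it into $2k$ matchings. Take the corresponding involutions and the identity.
\end{proof}

\section{The permutation group of a compactification}\label{s:P}

A {\em compactification} of a set $X$ is a compact space $K$ in which $X$ is a dense set of isolated points. Let $\uc(X,K;M)$ be the set of functions $X\to M$ that extend continuously to $K$. Two compactifications of $X$ are {\em $M$-equivalent} if this set is the same for both.

The {\em $M$-compactification} $h_M(X,\E)$ of a coarse space is the closure of the image of $X$ under the evaluation map $X\to M^{\so(X,\E;M)}$. It is a compactification of $X$, since functions constant off one point are slowly oscillating. The coordinate projections extend the functions in $\so(X,\E;M)$ and separate the points of $h_M(X,\E)$. For finitary $\E$ the {\em $M$-corona} is $h_M(X,\E)\setminus X$. One speaks of the {\em Higson} compactification and corona if $M=\IR$, and of the {\em binary} ones if $M=\mathsf 2$.

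\begin{remark}\label{r:homeo} Suppose that $\uc(X,K;M)=\so(X,\E;M)$ and that continuous $M$-valued functions separate the points of $K$. Then evaluation is a homeomorphism $K\to h_M(X,\E)$ that fixes the points of $X$. The separation condition holds if $M=\IR$, and also if $M=\mathsf 2$ and $K$ is zero-dimensional.
\end{remark}

For a permutation $g$ of $X$ let $\bar g:K\to K$ be its extension by the identity on $K\setminus X$. The permutations for which $\bar g$ is a homeomorphism form a group $G_{X,K}$. The entourages covered by finitely many elements of $G_{X,K}$ form a finitary coarse structure $\E_{X,K}$.

\begin{lemma}\label{l:perm} Let $K$ be a compactification of $X$ and $g$ be a permutation of $X$.
\begin{enumerate}
\item If $g\in G_{X,K}$, then $g$ almost preserves every function in $\uc(X,K;M)$.
\item If $g$ almost preserves $f{\restriction}X$ for all $f$ in some point-separating family of continuous functions $K\to M$, then $g\in G_{X,K}$.
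\end{enumerate}
\end{lemma}

\begin{proof} For a continuous $f:K\to M$ put $S_\e=\{z\in K:d_M(f(z),f(\bar g(z)))\ge\e\}\subseteq X$.

1. If $\bar g$ is continuous, then $S_\e$ is compact and discrete, hence finite.

2. If $S_\e$ is finite, then redefining $f$ on $S_\e$ gives a continuous function that is $\e$-close to $f\circ\bar g$. So $f\circ\bar g$ is continuous for each $f$ in the family. As the family embeds $K$ into a power of $M$, the bijection $\bar g$ is continuous, and by compactness it is a homeomorphism.
\end{proof}

\section{Recovering a metrizable coarse space from its $M$-compactification}\label{s:M}

A coarse space is {\em $M$-normal} if for any nonempty disjoint asymptotically separated sets $A,B$ there is $\varphi\in\so(X,\E;M)$ with $\varphi(A)$ and $\varphi(B)$ at positive distance. (The boundedness of $\varphi$ is tacit in \cite{BP}, where $\varphi$ is extended to $h_M(X,\E)$.)

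\begin{theorem}\label{t:A} Let $(X,\E)$ be a coarse space and $K=h_M(X,\E)$.
\begin{enumerate}
\item If $\E$ is finitary, then $\E\subseteq\E_{X,K}$.
\item If $\E$ is metrizable and $M$-normal, then $\E_{X,K}\subseteq\E$.
\end{enumerate}
So $\E=\E_{X,K}$ when both hypotheses hold.
\end{theorem}

\begin{proof} 1. A controlled permutation almost preserves all functions in $\so(X,\E;M)$, so it belongs to $G_{X,K}$ by Lemma~\ref{l:perm}(2). Now apply Lemma~\ref{l:fin}(2).
\smallskip

2. Let a metric $d$ generate $\E$, and suppose that some $g\in G_{X,K}$ is not controlled. Choose distinct pairs $(x_n,y_n)\in g$ with $d(x_n,y_n)\to\infty$. After passing to a subsequence,
$$d(x_n,y_m)>\min\{n,m\}\quad\mbox{for all $n,m\in\w$}.$$
Indeed, if both $(x_n)$ and $(y_n)$ tend to infinity, select each pair far from the previous ones. Otherwise we may assume that one of the two sequences is bounded, and then the other moves arbitrarily far from it.

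By this inequality, the sets $\{x_n\}_{n\in\w}$ and $\{y_n\}_{n\in\w}$ are disjoint and asymptotically separated. So $M$-normality gives a function in $\so(X,\E;M)\subseteq\uc(X,K;M)$ that $g$ does not almost preserve. This contradicts Lemma~\ref{l:perm}(1).
\end{proof}

\begin{corollary} If $\E$ is finitary and metrizable and $K=h_\IR(X,\E)$, then $\E=\E_{X,K}$.
\end{corollary}

\begin{proof} We recall why $\E$ is $\IR$-normal \cite{P03}. Rounding up, take an integer-valued metric $d$ generating $\E$. For $A,B$ as in the definition, put $s(x)=d(x,A)+d(x,B)>0$ and $\varphi(x)=d(x,A)/s(x)$. The sets $\{x:s(x)\le r\}$ are bounded and $|\varphi(x)-\varphi(y)|\le d(x,y)/s(x)$. So $\varphi$ is slowly oscillating, and it equals $0$ on $A$ and $1$ on $B$.
\end{proof}

\section{Realizing $M$-soft compactifications}\label{s:soft}

We state the definition from \cite{BP} in contrapositive form.

\begin{definition} A compactification $K$ of $X$ is {\em $M$-soft} if every bounded function $X\to M$ that is almost preserved by all $g\in G_{X,K}$ extends continuously to $K$.
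\end{definition}

\begin{theorem}\label{t:B} Let $K$ be a compactification of $X$.
\begin{enumerate}
\item $K$ is $M$-soft if and only if $\uc(X,K;M)=\so(X,\E_{X,K};M)$.
\item If $K=h_M(X,\E)$ with $\E$ finitary, then $K$ is $M$-soft and $\uc(X,K;M)=\so(X,\E;M)$.
\item $K$ is $M$-soft if and only if it is $M$-equivalent to $h_M(X,\E_{X,K})$.
\end{enumerate}
\end{theorem}

\begin{proof} 1. By Lemma~\ref{l:fin}(1), $\so(X,\E_{X,K};M)$ consists of the bounded functions almost preserved by all $g\in G_{X,K}$. So the inclusion $\subseteq$ always holds by Lemma~\ref{l:perm}(1), and $\supseteq$ is the definition of $M$-softness.
\smallskip

2. By the inclusion just noted and Theorem~\ref{t:A}(1),
$$\uc(X,K;M)\subseteq\so(X,\E_{X,K};M)\subseteq\so(X,\E;M)\subseteq\uc(X,K;M).$$

3. By (2), the functions that extend to $h_M(X,\E_{X,K})$ are exactly those in $\so(X,\E_{X,K};M)$. Now use (1).
\end{proof}

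Together with Remark~\ref{r:homeo} this gives

\begin{corollary}\label{c:B} Up to homeomorphism, the Higson compactifications of finitary coarse spaces are exactly the $\IR$-soft compactifications.
\end{corollary}

Softness will be verified through the following property of a compactification $K$ of $X$:
\begin{itemize}
\item[(S)] if disjoint sets $A,B\subseteq X$ have intersecting closures, then some sequence in $A$ and some sequence in $B$ converge to the same point.
\end{itemize}
Fr\'echet-Urysohn compactifications obviously have (S). Both the property and the swapping argument below come from \cite[\S7]{BP}.

\begin{proposition}\label{p:S} A compactification with property {\rm(S)} is $M$-soft for every $M$.
\end{proposition}

\begin{proof} Suppose that a bounded function $\varphi:X\to M$ does not extend to $K$. The closure of its graph in $K\times M$ is compact and projects onto $K$. The projection is not injective, for otherwise its inverse would give an extension. So the closure contains points $(z,a)$ and $(z,b)$ with $d_M(a,b)=3\e>0$. Let $A,B$ be the $\varphi$-preimages of the open $\e$-balls around $a,b$. They are disjoint and $z\in\bar A\cap\bar B$.

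Take sequences $a_n\in A$ and $b_n\in B$ with a common limit. The limit is not isolated, so we may assume that all their terms are distinct. The involution that swaps each $a_n$ with $b_n$ and fixes all other points almost preserves every function in $\uc(X,K;\IR)$. By Lemma~\ref{l:perm}(2) it belongs to $G_{X,K}$, and it does not almost preserve $\varphi$.
\end{proof}

\section{Cellular substructures of finitary coarse structures}\label{s:cell}

For $f,g:\w\to\w$ write $f\le^*g$ if $f(n)\le g(n)$ for all but finitely many $n$. Fix a maximal family $\F$ of pairwise $\le^*$-comparable strictly increasing functions $\w\to\w$. It has no $\le^*$-upper bound $g$, since a strictly increasing function exceeding $g$ everywhere could then be added to $\F$. Note that $f(n)\ge n$ for $f\in\F$. By $f^n$ we denote the $n$-th iterate of $f$.

\begin{definition} A {\em ladder} is a set $\{(a_n,b_n)\}_{n\in\w}\subseteq\w\times\w$ with $a_0<b_0<a_1<b_1<\cdots$. It is {\em $f$-sparse} if
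$$b_n\le f(a_n)\quad\mbox{and}\quad f^n(b_n)<a_{n+1}\quad\mbox{for all $n\in\w$},$$
and {\em sparse} if it is $f$-sparse for some $f\in\F$.
\end{definition}

\begin{lemma}\label{l:tall} Every ladder contains a sparse ladder.
\end{lemma}

\begin{proof} The function $n\mapsto b_n$ does not bound $\F$. So for some $f\in\F$ we have $b_n<f(n)\le f(a_n)$ for infinitely many $n$. A sufficiently fast subsequence of these pairs is $f$-sparse.
\end{proof}

We regard subsets of $\w\times\w$ as undirected graphs on $\w$.

\begin{lemma}\label{l:comp} For any sparse ladders $L_1,\dots,L_k$, the connected components of the graph $L_1\cup\dots\cup L_k$ have uniformly bounded finite size.
\end{lemma}

\begin{proof} The conclusion is unaffected by adding or deleting finitely many edges. We use induction on $k$, the case $k=0$ being trivial. Let $L_i$ be $f_i$-sparse, where $f_i\in\F$. Since $\F$ is a chain, we may assume that $f_i\le^* f:=f_k$ for all $i$. Let $\Gamma=L_1\cup\dots\cup L_{k-1}$. After deleting finitely many edges of $\Gamma$, we have $y\le f(x)$ whenever $x,y$ are adjacent in $\Gamma$. By the inductive hypothesis, the components of $\Gamma$ have size at most some $m$. Hence
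$$y\le f^m(x)\quad\mbox{whenever $x,y$ lie in one component of $\Gamma$.}$$
Delete from $L_k=\{(a_n,b_n)\}_{n\in\w}$ the edges with $n<m$. If $m\le i<j$, $x\in\{a_i,b_i\}$ and $y\in\{a_j,b_j\}$, then
$$y\ge a_{i+1}>f^i(b_i)\ge f^m(x).$$
So each component of $\Gamma$ touches at most one remaining edge of $L_k$. Adding these edges to $\Gamma$ therefore produces components of size at most $2m$.
\end{proof}

\begin{theorem}\label{t:cell} Every finitary coarse structure $\E$ on a countable set $X$ contains a cellular coarse structure $\E^\circ$ such that $\so(X,\E^\circ;M)=\so(X,\E;M)$ for every $M$.
\end{theorem}

\begin{proof} For finite $X$ take $\E^\circ=\E$. So let $X=\w$. Consider the graphs $\Gamma$ that are unions of finitely many pairs and finitely many $\E$-controlled sparse ladders. By Lemma~\ref{l:comp}, the equivalence relation generated by such a graph equals $(\Delta_X\cup\Gamma\cup\Gamma^{-1})^m$ for some $m$, so it belongs to $\E$. These equivalence relations form an upward directed cover of $X\times X$. Hence the entourages contained in them form a cellular coarse structure $\E^\circ\subseteq\E$. Clearly $\so(X,\E;M)\subseteq\so(X,\E^\circ;M)$.

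Suppose that $\varphi$ is not slowly oscillating for $\E$. By Lemma~\ref{l:fin}(1), some $J_\e(\varphi)$ contains an infinite $\E$-controlled set, which we may take symmetric. This set is an infinite graph with finite degrees and no loops, so it contains a ladder. By Lemma~\ref{l:tall} it contains a sparse ladder, and this ladder is $\E^\circ$-controlled. Hence $\varphi$ is not slowly oscillating for $\E^\circ$.
\end{proof}

\begin{corollary}\label{c:C} If $K$ is a separable $M$-soft compactification of $X$, then for some cellular finitary coarse structure $\E$ on $X$ we have $\uc(X,K;M)=\so(X,\E;M)$, and $K$ is $M$-equivalent to $h_M(X,\E)$.
\end{corollary}

\begin{proof} The set $X$ is countable. Take $\E=(\E_{X,K})^\circ$ and apply Theorem~\ref{t:B}(1,2).
\end{proof}

The next corollary was proved in \cite{Ban} under $\as=\mathfrak c$.

\begin{corollary} Some cellular finitary coarse structure on $\w$ is inseparated, that is, no two infinite sets are asymptotically separated in it.
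\end{corollary}

\begin{proof} Take $\E^\circ$ for the largest finitary coarse structure $\E$ on $\w$. For infinite $A,B\subseteq\w$ the set $A\times B$ contains a ladder, hence a sparse one, and all sparse ladders are $\E^\circ$-controlled.
\end{proof}

\section{Constructing a cellular coarse space with a prescribed corona}\label{s:cor}

A compact space $K$ is a {\em corona} if it is the remainder of a compactification of $\w$. Equivalently, there is a continuous surjection $q$ of $\w^*=\beta\w\setminus\w$ onto $K$. Indeed, collapsing the fibers of $q$ in $\beta\w$ gives a compactification $\w\cup_qK$. In it, the set of accumulation points of $A\subseteq\w$ is $q(A^*)$, where $A^*$ is the clopen subset of $\w^*$ determined by $A$.

Recall that fewer than $\mathfrak p$ subsets of $\w$ with infinite finite intersections always have an infinite pseudointersection, and that $\mathfrak p\ge\w_1$. We use three classical facts about nonempty compact spaces. The first two are due to Parovichenko \cite{Par} (see \cite[\S1]{vM}) and the third to Przymusi\'nski \cite{Prz}.
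\begin{itemize}
\item[(P1)] Compact spaces of weight $\le\w_1$ are coronas.
\item[(P2)] Under CH, a zero-dimensional compact space of weight $\le\w_1$ is homeomorphic to $\w^*$ if and only if it has the following interpolation property: given clopen sets $U_0\subseteq U_1\subseteq\cdots$ and $V_0\supseteq V_1\supseteq\cdots$ with $U_n\subsetneq V_n$ for all $n$, there is a clopen set $W$ with $U_n\subsetneq W\subsetneq V_n$ for all $n$.
\item[(P3)] Perfectly normal compact spaces are coronas.
\end{itemize}

We also use the Alexandroff duplicate. For a subset $D$ of a compact space $Z$, let $D\cup\{\infty\}$ be the one-point compactification of the discrete set $D$, and put
$$Z[D]:=(Z\times\{\infty\})\cup\{(u,u):u\in D\}\subseteq Z\times(D\cup\{\infty\}).$$
This closed subspace has weight $\le w(Z)+|D|+\w$ and projects onto $Z$. Above each $u\in D$ it has the isolated point $(u,u)$.

\begin{theorem}\label{t:S} A nonempty compact space $K$ is the remainder of a compactification of $\w$ with property {\rm(S)} in each of the following cases:
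\begin{enumerate}
\item $K$ is a corona and $\chi(K)<\mathfrak p$;
\item $K$ is perfectly normal;
\item $w(K)\le\w_1$ and $\chi(K)<\mathfrak p$;
\item $w(K)\le\w_1$ and CH holds.
\end{enumerate}
\end{theorem}

\begin{proof} 1. Take any compactification $\w\cup K$, and let $z\in K$ lie in the closure of $A\subseteq\w$. Choose fewer than $\mathfrak p$ closed neighborhoods of $z$ in $\w\cup K$ whose intersection meets $K$ only in $z$. Their traces on $A$ have an infinite pseudointersection in $A$. Its only accumulation point is $z$, so it converges to $z$. This gives (S).
\smallskip

2, 3. These reduce to (1) by (P3) and (P1), as perfectly normal compact spaces are first-countable.
\smallskip

4. We define an inverse sequence $(Z_\alpha)_{\alpha\le\w_1}$ of zero-dimensional compact spaces of weight $\le\w_1$ with surjective bonding maps, taking inverse limits at limit ordinals. Put $Z_0=\w^*$ and map it onto $K$ by (P1). Let $q_\alpha:Z_\alpha\to Z_0\to K$ denote the composition.

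Suppose that $Z_\alpha$ is defined. For every pair of clopen sets $U,V\subseteq Z_\alpha$ with $q_\alpha(U)\cap q_\alpha(V)\ne\emptyset$, pick $u\in U$ and $v\in V$ with $q_\alpha(u)=q_\alpha(v)$. The picked points form a set $D$ with $|D|\le\w_1$. Put $Z_{\alpha+1}=\w^*$, map it onto $Z_\alpha[D]$ by (P1), and project to $Z_\alpha$. Under this bonding map the preimage of each picked point contains a nonempty clopen set.

The clopen algebra of $Z_{\w_1}$ is the increasing union of the clopen algebras of the $Z_\alpha$, $\alpha<\w_1$. So each countable subset of it lies in the clopen algebra of some $Z_{\alpha+1}=\w^*$, and $Z_{\w_1}$ inherits the interpolation property. By (P2) we can identify $Z_{\w_1}$ with $\w^*$. Put $q=q_{\w_1}$.

To see that $\w\cup_qK$ has (S), let disjoint sets $A,B\subseteq\w$ have intersecting closures, so that $q(A^*)\cap q(B^*)\ne\emptyset$. For some $\alpha<\w_1$ the sets $A^*,B^*$ are the preimages of clopen sets $U,V\subseteq Z_\alpha$. Let $u,v$ be the points picked for this pair. Their preimages in $Z_{\w_1}$ contain nonempty clopen sets, which have the form $I^*$ and $J^*$ for infinite sets $I\subseteq A$ and $J\subseteq B$. Then $q(I^*)=q(J^*)=\{q_\alpha(u)\}$, so $I$ and $J$ converge to the same point.
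\end{proof}

\begin{corollary}\label{c:D} In each of the four cases of Theorem~\ref{t:S}, the space $K$ is homeomorphic to the Higson corona of a cellular finitary coarse structure on $\w$. If $K$ is zero-dimensional, then it is also homeomorphic to the binary corona of such a structure.
\end{corollary}

\begin{proof} The compactification $\w\cup K$ from Theorem~\ref{t:S} is $M$-soft by Proposition~\ref{p:S}. If $K$ is zero-dimensional, then the compact space $\w\cup K$ is totally disconnected and hence zero-dimensional. Apply Corollary~\ref{c:C} and Remark~\ref{r:homeo} with $M=\IR$, respectively $M=\mathsf 2$.
\end{proof}

\begin{remark} CH was used only in Theorem~\ref{t:S}(4). We do not settle the question, raised in \cite{BP} and \cite{BP2}, whether in ZFC every nonempty compact space of weight $\le\w_1$ is the Higson corona of a finitary coarse structure on $\w$. By Theorem~\ref{t:cell}, the answer does not change if the structure is required to be cellular.
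\end{remark}

\end{document}
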